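# Asymptotic Analysis of Residual Networks at Proportional Depth and Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the output and the input-output Jacobian of a randomly initialized residual network whose depth $d$ is comparable with its width $n$. In 2021, Li, Nica and Roy predicted that the norm of the last layer is log-Gaussian in this regime. Their result is conditional on a conjecture about the activation levels of the layers, and it involves a constant that they estimated by simulation. We prove the conjecture for every depth polynomial in $n$ and express the constant as an explicit series. The log-Gaussian law follows, with its mean and variance determined up to $O(d/n^2)$. We then show that the Jacobian converges to an explicit diffusion on triangular matrices. The derivative orthogonal to the input turns out not to be log-Gaussian, in contrast with feed-forward networks. The results cover the ReLU and all leaky ReLU activations.

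## I. Introduction

Residual connections [1] are part of most deep architectures, and their initialization is tuned by studying how a signal propagates through the untrained network. The usual analysis lets the width $n$ grow at a fixed depth $d$, so that each layer becomes Gaussian with a deterministic variance [2]. At finite width, however, each layer adds a bias of order $1/n$ and a fluctuation of order $1/\sqrt n$. Both accumulate to order one when $d$ is comparable with $n$.

In a feed-forward ReLU network, the logarithm of the norm is a sum of independent terms, and this regime is well understood [3]. A skip connection removes the independence. The share of the energy carried by the active neurons sets the size of the next update, which in turn determines how long the activation pattern survives. The norm alone is then no longer a Markov chain.

### A. Related Literature

The closest work is that of Li, Nica and Roy [4]. They observed that slightly less than half of the energy of a residual layer lies on its active neurons, an effect they named hypoactivation. They derived a log-Gaussian law for the output under a conjecture [4, Conjecture 5], recalled in Section II-C. Their unconditional result concerns a modified "balanced" network, in which random sign flips remove the effect.

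Covariance diffusions at proportional depth are obtained in [5], [6] for architectures whose Gram matrix is a Markov chain. Residual branches that shrink with the depth are treated in [7], [8], and leaky ReLU networks without skip connections in [9]. To our knowledge, the conjecture of [4] has remained open, and no limit law was known for the Jacobian of the unmodified network.

Our layer-by-layer conditioning resembles the method of iterative deterministic equivalents, introduced in [10] and used by Nadeem, Kammoun, Debbah and Alouini [11] for double scattering channels. We combine this conditioning with known ideas for mean-field particle systems, namely the expansion in local sampling errors [12] and the $1/n$ refinement of the mean-field limit [13]. We also use Gordin's martingale approximation [14].

### B. Main Contributions

We compute the mean and the covariances of the activation levels up to $O(n^{-2})$. This proves the conjecture of [4] and identifies the hypoactivation constant (Theorem 3). We deduce the log-Gaussian law at every polynomial depth (Theorem 4). We then obtain the joint limit of the output and its derivatives in finitely many input directions (Theorem 5). Two consequences are that the derivative is not log-Gaussian, and that the logarithmic sensitivity of a very deep network has a Student law with tails heavier than Cauchy.

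### C. Outline and Notation

Section II describes the network and Section III states the results. Section IV evaluates the constants, Section V concludes, and the appendices contain the proofs.

The Euclidean norm is $|\cdot|$, and $\gamma$ is the standard Gaussian measure on $\mathbb R^p$. For a Borel function $F$ on $\mathbb R^p$ and $m\ge1$, let $\|F\|_m=\sup_y e^{-m|y|}|F(y)|$. Test functions always have a finite norm of this type, and operators act entrywise on matrix-valued functions. The Ornstein–Uhlenbeck operator is $P_\rho F(y)=\mathbb E F(\rho y+\sqrt{1-\rho^2}\,g)$, where $g\sim\gamma$. For a symmetric matrix $M$, $M^\triangle$ is its upper triangular part with the diagonal halved. Constants never depend on the width, the depth or the layer.

## II. Network Model

### A. Propagation Model

For an input $x\in\mathbb R^{n_{\rm in}}\setminus\{0\}$, let

$$z^0=\frac{W^0x}{\sqrt{n_{\rm in}}},\qquad z^\ell=\alpha z^{\ell-1}+\frac{\lambda}{\sqrt n}W^\ell\varphi(z^{\ell-1})\quad(1\le\ell\le d),\qquad z^{\rm out}=\frac{W^{\rm out}z^d}{\sqrt n}.\tag{1}$$

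Here $z^\ell\in\mathbb R^n$, and all weights are independent $\mathcal N(0,1)$ variables. The activation acts entrywise. It has slope $c_+$ on the positive axis and $c_-$ on the negative axis, with $\varphi(0)=0$ and $c_+^2+c_-^2=2$. Thus

$$\varphi'(t)^2=1+\eta\operatorname{sgn}t,\qquad \eta=(c_+^2-c_-^2)/2\in[-1,1].$$

The ReLU network of [4] is the case $\eta=1$. By homogeneity, we may assume that $\alpha^2+\lambda^2=1$ and $|x|^2=n_{\rm in}$.

### B. Output and Jacobian

Let $e_1=x,e_2,\dots,e_p$ be orthogonal vectors of equal length. Let $J^\ell\in\mathbb R^{n\times p}$ have columns $\partial_{e_a}z^\ell$. Its first column is $z^\ell$, the entries of $J^0$ are independent standard Gaussians, and

$$J^\ell=\alpha J^{\ell-1}+\lambda n^{-1/2}W^\ell\operatorname{diag}(\varphi'(z^{\ell-1}))J^{\ell-1}.\tag{2}$$

Almost surely, $z^\ell$ has no zero entry and $J^\ell$ has rank $p$. This follows by induction, since the relevant polynomials in $W^\ell$ do not vanish at $W^\ell=0$.

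Write $J^\ell=U^\ell\Pi_\ell$, where $(U^\ell)^TU^\ell=nI$ and $\Pi_\ell$ is upper triangular with a positive diagonal. Then

$$[z^{\rm out},\partial_{e_2}z^{\rm out},\dots,\partial_{e_p}z^{\rm out}]=Z\,\Pi_d,\tag{3}$$

where $Z$ is a standard Gaussian matrix independent of $\Pi_d$. In particular, $z^{\rm out}$ is a standard Gaussian vector multiplied by $e^{G/2}$, where $G=\log(|z^d|^2/n)$.

### C. Activation Levels

The activation level of layer $\ell$ is

$$h_\ell=|\max(z^\ell,0)|^2/|z^\ell|^2-\tfrac12 .$$

Define

$$A_0(\rho)=\tfrac2\pi\arcsin\rho,\qquad A_1(\rho)=\tfrac2\pi\rho\sqrt{1-\rho^2},\qquad A_2(\rho)=\rho^2A_0(\rho),\qquad \Phi=A_0+3A_1+2A_2 .$$

The conjecture of [4] is that, up to relative errors $O(1/n)$, the first two moments of the active energy can be computed as if the normalized layers were uniform on the sphere, with correlation $\alpha^k$ at distance $k$. In the present notation, it asserts that

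$$\mathbb Eh_\ell=O(1/n),\qquad \operatorname{Cov}(h_\ell,h_{\ell+k})=\frac{\Phi(\alpha^k)}{4n}\bigl(1+O(1/n)\bigr)\quad\text{for each }k\ge0.\tag{4}$$

The constant hidden in the first estimate enters the limit law of $G$, so it must also be found.

## III. Main Results

We let $n\to\infty$ under two assumptions.

**A-1.** The parameters $\alpha\in(0,1)$, $\eta$, $p$ and the output dimension are fixed.

**A-2.** The depth satisfies $1\le d\le n^D$ for a fixed $D$. All layer indices below are at most $n^D$.

Throughout, $N$ is an arbitrarily large fixed integer, $P=P_\alpha$ and $\bar\alpha=(1+\alpha)/2$. We also set

$$\omega=1-\alpha^4,\qquad\kappa=\eta^2\lambda^4,\qquad\bar A_i=\sum_{k\ge1}A_i(\alpha^k),\qquad\Omega=\omega+\kappa(1+2\bar A_2).$$

### A. Iterated Conditioning

In [11], a product of two random factors is analyzed by freezing the inner one. The model becomes Gaussian, its deterministic equivalent is a function of the frozen quantities, and these are then allowed to be random again. We condition in a similar way once per layer. Since there are about $n$ layers, the second step must be accurate to order $1/n$.

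Put $Y^0=J^0$ and $Y^\ell=J^\ell\Pi_{\ell-1}^{-1}$. Then $Y^\ell=U^\ell R_\ell$ and $\Pi_\ell=R_\ell\cdots R_0$, with $R_\ell$ upper triangular. Let $y_i^\ell\in\mathbb R^p$ be the rows of $Y^\ell$, written as columns. Let $\hat\gamma_\ell$ be their empirical measure and $\nu_\ell=\hat\gamma_\ell-\gamma$. Define

$$\psi(y)=yy^T-I,\qquad\sigma(y)=\operatorname{sgn}(y_1)\,yy^T,\qquad\theta_\ell=(\Gamma_\ell,S_\ell)=(\nu_\ell(\psi),\nu_\ell(\sigma)).$$

For $\theta=(\Gamma,S)$, let $R(\theta)$ be the upper Cholesky factor of $I+\Gamma$, so that $R^TR=I+\Gamma$. Set $\hat S(\theta)=R^{-T}SR^{-1}$ and $\Sigma(\theta)=I+\eta\hat S(\theta)$.

*Lemma 1:* We have $R_\ell=R(\theta_\ell)$ and $h_\ell=\hat S(\theta_\ell)_{11}/2$. The rows have the same joint law as the solution of

$$y_i^0=g_i^0,\qquad y_i^{\ell+1}=\alpha R(\theta_\ell)^{-T}y_i^\ell+\lambda\Sigma(\theta_\ell)^{1/2}g_i^{\ell+1},\tag{5}$$

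where the $g_i^\ell$ are independent with law $\gamma$.

*Proof:* The rows of $U^\ell$ are $u_i=R_\ell^{-T}y_i^\ell$, and $u_{i1}$ has the sign of $z_i^\ell$. For a lower triangular $M$ with $M_{11}>0$, we have $\sigma(My)=M\sigma(y)M^T$. Hence $n^{-1}\sum_i\sigma(u_i)=\hat S(\theta_\ell)$.

Given the layers up to $\ell$, the matrix $n^{-1/2}W^{\ell+1}\operatorname{diag}(\varphi'(z^\ell))U^\ell$ has independent centered Gaussian rows. Their covariance is $n^{-1}\sum_i\varphi'(z_i^\ell)^2u_iu_i^T=\Sigma(\theta_\ell)$. The claim now follows from (2). ∎

### B. Auxiliary Results

For a small $\delta>0$, the *regularized system* is (5) with $\theta_\ell$ replaced by $\bar\theta_\ell=\theta_\ell\mathbf 1\{|\theta_\ell|\le\delta\}$. It agrees with (5) up to the layer $\tau=\min\{\ell:|\theta_\ell|>\delta\}$. In this subsection and in the appendices, $\nu_\ell$ and $\theta_\ell$ refer to the regularized system unless stated otherwise. We write $\bar R_\ell=R(\bar\theta_\ell)$ and $\hat S_\ell=\hat S(\bar\theta_\ell)$.

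A *monomial* at layer $\ell$ is a variable

$$T=c\,n^{-s}\prod_{i=1}^j\nu_\ell(F_i),$$

where $j,s\ge0$ are integers and $c,F_i$ are deterministic. Its *degree* is $j$, its *weight* is $w=j+2s$, and its *size* is $[T]=|c|\prod_i\|F_i\|_m$.

*Theorem 1:* Under A-1 and A-2, there is $\delta>0$ for which the following hold.

(a) $\mathbb P(\tau\le n^D)=O(n^{-N})$. Also, $\|\nu_\ell(F)\|_{L^q}\le C\|F\|_mn^{-1/2}$ for all $q<\infty$ and $m\ge1$.

(b) A monomial of weight $w$ satisfies $|\mathbb ET|\le C[T]\,n^{-\lceil w/2\rceil}$.

(c) Monomials $T,T'$ of weights $w,w'$ at layers $\ell,\ell+k$ satisfy

$$|\operatorname{Cov}(T,T')|\le C[T][T']\bigl(\bar\alpha^kn^{-\lceil(w+w')/2\rceil}+n^{-N}\bigr).$$

*Proof:* See Appendix A.

Parts (b) and (c) gain a factor $n^{-1/2}$ over Hölder's inequality when the total weight is odd. This gain produces the $O(n^{-2})$ errors in the next theorem.

*Theorem 2:* Let $\Delta_1=2A_1+2A_2$, and let $\Delta_a=A_1+2aA_2$ for $a\ge2$. Under A-1 and A-2, for odd functions $F,F'$,

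$$\operatorname{Cov}(\nu_\ell(F),\nu_{\ell+k}(F'))=n^{-1}\gamma(F\,P^kF')+O(\bar\alpha^kn^{-2}+n^{-N}).\tag{6}$$

Moreover, for $1\le a\le p$,

$$n\,\mathbb E(\hat S_\ell)_{aa}=-\eta\lambda^2\sum_{k=1}^\ell\Delta_a(\alpha^k)+O(1/n),\tag{7}$$

and, for $\ell\ge1$,

$$n\,\mathbb E\log(\bar R_\ell)_{aa}^2=-a(\omega+\kappa)-\frac\kappa2-\kappa\sum_{k=1}^{\ell-1}\Delta_a(\alpha^k)+O(1/n).\tag{8}$$

*Proof:* See Appendix B.

### C. Asymptotic Law of the Output

We now return to the network (1).

*Theorem 3:* Under A-1 and A-2,

$$\mathbb Eh_\ell=-\frac{\eta\lambda^2}{n}\sum_{k=1}^\ell(A_1+A_2)(\alpha^k)+O(n^{-2}),$$

$$\operatorname{Cov}(h_\ell,h_{\ell+k})=\frac{\Phi(\alpha^k)}{4n}+O(\bar\alpha^kn^{-2}+n^{-N}).$$

In particular, (4) holds uniformly in $\ell$. As $\ell,n\to\infty$, $n\mathbb Eh_\ell$ converges to the hypoactivation constant

$$C_{\rm hyp}=-\frac{2\eta\lambda^2}{\pi}\sum_{k\ge1}\alpha^k\Bigl(\sqrt{1-\alpha^{2k}}+\alpha^k\arcsin\alpha^k\Bigr).$$

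*Theorem 4:* Under A-1 and A-2,

$$\mathbb EG=-\frac1n\Bigl[1+d\Bigl(\omega+\frac{3\kappa}2\Bigr)+2\kappa\sum_{k=1}^{d-1}(d-k)(A_1+A_2)(\alpha^k)\Bigr]+O(d/n^2),$$

$$\operatorname{Var}G=\frac1n\Bigl[2+d(2\omega+3\kappa)+2\kappa\sum_{k=1}^{d-1}(d-k)\Phi(\alpha^k)\Bigr]+O(d/n^2).$$

Moreover, $(G-\mathbb EG)/\sqrt{\operatorname{Var}G}$ converges in law to $\mathcal N(0,1)$.

*Proof:* Both theorems are proved in Appendix C.

Define $\varrho_{11}=3$, $\varrho_{1a}=\varrho_{a1}=1$ for $a\ge2$, and $\varrho_{ab}=0$ otherwise. Set

$$\mu_a=-a\Omega-\frac\kappa2-\kappa(1+\delta_{a1})\bar A_1,\qquad V_{ab}=2\Omega\delta_{ab}+\kappa(1+2\bar A_0+2\varrho_{ab}\bar A_1),\qquad\Omega_a=\Omega+2\kappa\bar A_1\delta_{a1}.$$

*Corollary 1:* If $d/n\to t\in(0,\infty)$, then $G$ converges in law to $\mathcal N(\mu_1t,V_{11}t)$.

*Proof:* Take the limit in the formulas of Theorem 4. ∎

*Remark 1:* We have $\mu_1+V_{11}/2=\kappa(\bar A_0+\bar A_1)$. Fatou's lemma therefore gives $\liminf\mathbb E|z^d|^2/n\ge e^{\kappa(\bar A_0+\bar A_1)t}$. For $\eta\neq0$, the normalization that preserves the second moment at infinite width makes it grow exponentially in $d/n$. This confirms a prediction of [4].

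### D. Asymptotic Law of the Jacobian

Let $X=(X_1,\dots,X_p)$ be a Brownian motion started at zero, with drift $(\mu_a)$ and covariance matrix $(V_{ab})$. Let $B_{ab}$, $a<b$, be standard Brownian motions, independent of each other and of $X$. Define an upper triangular process, from the last row upwards, by $\Pi_{aa}(t)=e^{X_a(t)/2}$ and

$$\Pi_{ab}(t)=\sqrt{\Omega_a}\,e^{X_a(t)/2}\sum_{a<c\le b}\int_0^te^{-X_a(s)/2}\,\Pi_{cb}(s)\,dB_{ac}(s),\qquad a<b.\tag{9}$$

*Theorem 5:* Under A-1, the process $(\Pi_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to $(\Pi(t))_{t\ge0}$ in the Skorokhod topology. Hence, if $d/n\to t$, the matrix (3) converges in law to $Z\,\Pi(t)$, with $Z$ independent of $\Pi$.

*Proof:* See Appendix D.

### E. A Single Transverse Direction

For $p=2$, the limit can be described more concretely.

*Corollary 2:* Let $\eta\ne0$ and $d/n\to t\in(0,\infty)$. Then $\log(|\partial_{e_2}z^d|^2/n)$ converges in law to $\log(\Pi_{12}(t)^2+\Pi_{22}(t)^2)$, and this limit is not Gaussian.

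*Corollary 3:* If $d/n\to t$, then $\partial_{e_2}\log|z^d|$ converges in law to $\Pi_{12}(t)/\Pi_{11}(t)$. As $t\to\infty$, this ratio converges almost surely to

$$\sqrt{\frac{\Omega+2\kappa\bar A_1}{\Omega-\kappa\bar A_1}}\;\mathsf t_f,\qquad f=\frac{\Omega-\kappa\bar A_1}{\Omega+\kappa\bar A_1/2}\in(0,1],$$

where $\mathsf t_f$ has the Student law with $f$ degrees of freedom.

*Proof:* Both corollaries are proved in Appendix E.

In a feed-forward ReLU network, the derivative has the same log-Gaussian limit as the output [3]. The difference here comes from $\bar A_1$, which vanishes at $\alpha=0$. The activation pattern is determined by the signal, so the signal direction fluctuates more than the transverse ones. The same term makes $f<1$ whenever $\eta\ne0$.

## IV. Numerical Results

The table gives the constants for the ReLU, obtained by summing the series. No simulation is involved. The first row is the value of the formulas at $\alpha=0$, where $\mu_1$ and $V_{11}$ agree with [3].

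| $\alpha$ | $C_{\rm hyp}$ | $\mu_1$ | $V_{11}$ | $\mu_1+V_{11}/2$ | $f$ |
|---|---|---|---|---|---|
| $0$ | $0$ | $-2.500$ | $5.000$ | $0$ | $1$ |
| $1/2$ | $-0.512$ | $-2.550$ | $6.496$ | $0.699$ | $0.720$ |
| $1/\sqrt2$ | $-0.859$ | $-1.984$ | $5.442$ | $0.737$ | $0.629$ |

At $\alpha=\lambda=1/\sqrt2$, ignoring the dependence between layers would give $\mu_1=-1.125$ and $V_{11}=2.25$. The dependence thus accounts for more than half of the variance. As $\alpha\to1$, the series become Riemann sums, and $C_{\rm hyp}\to-3/2$ and $f\to4/7$.

## V. Conclusion

By conditioning on one layer at a time and retaining the $1/n$ corrections, we proved the conjecture of Li, Nica and Roy, computed the hypoactivation constant and made the log-Gaussian law unconditional. The same method gave the limit of the Jacobian, which is not log-Gaussian. The analysis assumes Gaussian weights and a fixed $\alpha$. It does not cover several distinct inputs or the convergence of the moments of $e^G$.

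## Appendix A: Proof of Theorem 1

### A. The frozen model

Choose $\delta_0$ such that, for $|\theta|\le\delta_0$, the matrix $R$ is well defined, $\|\alpha R^{-T}\|\le\bar\alpha$, and $I/2\preceq\Sigma\preceq2I$. We take $\delta\le\delta_0$. Define

$$K_\theta F(y)=\mathbb EF(\alpha R^{-T}y+\lambda\Sigma^{1/2}g).$$

Then $K_0=P$. Let $K'$ be the gradient of $K_\theta$ at $\theta=0$.

The function $K_\theta F(y)$ is the integral of $F$ against a Gaussian density. Differentiating in $(\theta,y)$ multiplies the density by a polynomial in $y$ and in the centered integration variable. Each derivative of $K_\theta F$ is therefore at most $\|F\|_me^{m\bar\alpha|y|}$ times a polynomial in $|y|$. Since $\bar\alpha<1$, every fixed polynomial $u$ and every such derivative $\partial$ satisfy

$$\|u\,\partial K_\theta F\|_m\le C\|F\|_m,\qquad|\theta|\le\delta_0.\tag{10}$$

The same argument bounds $\partial_\rho P_\rho F$ for $\rho\in[0,\alpha]$. Since $P_0F=\gamma(F)$ and $P^k=P_{\alpha^k}$, we get $\|P^kF-\gamma(F)\|_m\le C\alpha^k\|F\|_m$.

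If $y\sim\gamma$, then $\alpha R^{-T}y+\lambda\Sigma^{1/2}g$ is centered Gaussian with covariance $I-\alpha^2\Gamma+\eta\lambda^2S+O(|\theta|^2)$. Differentiating its density gives

$$\theta\cdot\gamma(K'F)=\langle F^{(2)},\eta\lambda^2S-\alpha^2\Gamma\rangle,\qquad F^{(2)}=\tfrac12\gamma(\psi F),$$

where $\langle\cdot,\cdot\rangle$ is the trace inner product. Accordingly, define

$$LF=PF-\gamma(F)+\langle F^{(2)},\eta\lambda^2\sigma-\alpha^2\psi\rangle .$$

Since $P\psi=\alpha^2\psi$ and $\sigma$ is odd,

$$L\psi=\eta\lambda^2\sigma,\qquad LF=PF\quad\text{for odd }F.\tag{11}$$

Write a general $F$ as $\gamma(F)+\langle F^{(2)},\psi\rangle+F^\circ$. The function $F^\circ$ is orthogonal to $1$ and $\psi$ in $L^2(\gamma)$, and $P$ preserves this property. Thus $L^kF=P^kF^\circ+\eta\lambda^2\langle F^{(2)},P^{k-1}\sigma\rangle$ for $k\ge1$, and

$$\|L^kF\|_m\le C\alpha^k\|F\|_m.\tag{12}$$

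### B. Proof of part (a)

Let $\mathcal F_\ell$ be generated by the Gaussian variables up to layer $\ell$. Set $\varepsilon_0=\nu_0$ and

$$\varepsilon_{\ell+1}(F)=\hat\gamma_{\ell+1}(F)-\hat\gamma_\ell(K_{\bar\theta_\ell}F),\qquad r_\ell(F)=\hat\gamma_\ell(K_{\bar\theta_\ell}F-PF)-\theta_\ell\cdot\gamma(K'F).$$

Given $\mathcal F_\ell$, the variable $\varepsilon_{\ell+1}(F)$ is an average of $n$ independent centered terms. By the definition of $L$,

$$\nu_{\ell+1}(F)=\nu_\ell(LF)+\varepsilon_{\ell+1}(F)+r_\ell(F).\tag{13}$$

Iterating gives

$$\nu_\ell(F)=\sum_{t=0}^\ell\varepsilon_t(L^{\ell-t}F)+\sum_{t=0}^{\ell-1}r_t(L^{\ell-1-t}F).\tag{14}$$

Put $\mathcal E_{\ell,m}=\hat\gamma_\ell(e^{m|y|})$. By (10) and Taylor's formula,

$$|r_\ell(F)|\le C\|F\|_m|\theta_\ell|\,\mathcal E_{\ell,m}.\tag{15}$$

On the event $|\theta_\ell|\le\delta$, we also have

$$|r_\ell(F)-\theta_\ell\cdot\nu_\ell(K'F)|\le C\|F\|_m|\theta_\ell|^2\mathcal E_{\ell,m}.\tag{16}$$

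The recursion implies $|y_i^\ell|\le2\sum_{t\le\ell}\bar\alpha^{\ell-t}|g_i^t|$. These upper bounds are i.i.d. in $i$, and their exponential moments are bounded uniformly in $\ell$. Hence all moments of $\mathcal E_{\ell,m}$ are bounded. The Marcinkiewicz–Zygmund inequality gives, for $q\ge2$,

$$\|\varepsilon_\ell(F)\|_{L^q}\le C_{q,m}\|F\|_mn^{-1/2},\qquad \mathcal E_{\ell,1}\le C_0+\zeta_\ell,\qquad\|\zeta_\ell\|_{L^q}\le C_qn^{-1/2}.$$

Here $C_0$ depends on neither $q$ nor $\delta$.

Define the finite number

$$M_\ell=\max_{t\le\ell}\ \sup_{\|F\|_1\le1}\|\nu_t(F)\mathbf 1\{\tau\ge t\}\|_{L^q}.$$

On $\{\tau\ge\ell\}$, we have $|\theta_t|\le\delta$ for all $t<\ell$. For such $t$, (16) yields

$$\|r_t(F)\mathbf 1\{\tau\ge\ell\}\|_{L^q}\le C\|F\|_1\bigl(\delta M_\ell+\delta^2\|\zeta_t\|_{L^q}\bigr).$$

Inserting this in (14) and using (12), we obtain $M_\ell\le C_qn^{-1/2}+C_1\delta M_\ell$. The constant $C_1$ is independent of $q$ and $\delta$.

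Fix $\delta\le1/(2C_1)$. Then $M_\ell\le C_qn^{-1/2}$ for all $q$, and Markov's inequality gives $\mathbb P(\tau=\ell)\le C_qn^{-q/2}$. Summing over $\ell\le n^D$ proves the first claim.

Since $\theta_\ell$ has bounded moments, the Cauchy–Schwarz inequality on $\{\tau<\ell\}$ now gives $\|\theta_\ell\|_{L^q}\le C_qn^{-1/2}$. The second claim follows for every $m$ from (12), (14), (15) and Hölder's inequality.

### C. Expansion in monomials

Call a variable *negligible* if all its $L^q$ norms are $O(n^{-N})$. By part (a), a monomial of weight $w$ has $L^q$ norm $O([T]n^{-w/2})$, and $\theta_\ell-\bar\theta_\ell$ is negligible.

Taylor expansion to order $2N$ shows that a smooth function of $\bar\theta_\ell$ is a finite sum of monomials plus a negligible error. By (10), the same holds for $r_\ell(F)$. Its monomials have weight at least two and size $O(\|F\|_m)$.

Now consider $T=c\,n^{-s}\prod_{i=1}^j\nu_{\ell+1}(F_i)$, of weight $w$. We compute $\mathbb E[T\mid\mathcal F_\ell]$ by the moment-cumulant formula.

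- A block $\{i\}$ contributes $\nu_\ell(LF_i)+r_\ell(F_i)$.
- A block of $b\ge2$ indices contributes $n^{1-b}\hat\gamma_\ell(\chi_{\bar\theta_\ell})$. Here $\chi_\theta(y)$ is the joint cumulant of the corresponding functions under $K_\theta(y,\cdot)$.

The function $\chi_\theta$ is a polynomial in the images under $K_\theta$ of products of the $F_i$. By (10), its $\theta$-derivatives have $\|\cdot\|_{bm}$ norm at most a constant times the product of the corresponding $\|F_i\|_m$. The contribution of the block is therefore $n^{1-b}$ times the sum of $\gamma(\chi_0)$, monomials of positive weight, and a negligible error.

The factor $n^{1-b}$ has weight $2b-2\ge b$, with equality only for $b=2$. Consequently,

$$\mathbb E[T\mid\mathcal F_\ell]=c\,n^{-s}\prod_{i=1}^j\nu_\ell(LF_i)+\sum T''+[T]\cdot(\text{negligible}).\tag{17}$$

The sum has a bounded number of monomials at layer $\ell$. Each has size $O([T])$, measured with a larger $m$. Each has either weight greater than $w$, or weight $w$ and degree less than $j$.

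### D. Proof of parts (b) and (c)

For even $w$, part (b) is Hölder's inequality. For odd $w$, the degree $j$ is odd, and we use induction on $j$.

Apply (17) repeatedly, from layer $\ell$ down to layer $0$, each time to the leading monomial only. By (12), the additional monomials created at layer $t$ have size $O([T]\alpha^{\ell-t})$. Those of weight greater than $w$ are bounded by Hölder's inequality. Those of weight $w$ do not occur when $j=1$, and are otherwise bounded by the induction hypothesis.

It remains to bound the mean of $\prod_i\nu_0(L^\ell F_i)$. The rows at layer $0$ are i.i.d. with law $\gamma$, so only partitions without singletons contribute. These have at most $(j-1)/2$ blocks, which gives $O(n^{-(j+1)/2})$. This proves (b).

For $k=0$, part (c) follows by applying (b) to $TT'$, $T$ and $T'$. For general $k$, it is immediate if $T'$ has degree zero or if $w'\ge2N$. For the finitely many remaining weights and degrees, use downward induction on $w'$ and, at fixed $w'$, upward induction on the degree.

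Apply (17) to $T'$ from layer $\ell+k$ down to layer $\ell$, as above. The leading monomial at layer $\ell$ has size $O([T']\alpha^k)$ and is covered by the case $k=0$. The additional monomials at layer $\ell+t$ have size $O([T']\alpha^{k-t})$ and are covered by the induction hypothesis. Since $\sum_{t<k}\alpha^{k-t}\bar\alpha^t\le C\bar\alpha^k$, part (c) follows. ∎

## Appendix B: Proof of Theorem 2

We use the arc-cosine integrals [15]. For standard Gaussians $u,u'$ with correlation $\rho$,

$$\begin{aligned}
\mathbb E[\operatorname{sgn}u\operatorname{sgn}u']&=A_0, &\qquad \rho\,\mathbb E|uu'|&=A_1+A_2,\\
\mathbb E[u|u|\operatorname{sgn}u']&=A_0+A_1, & \mathbb E[u|u|\,u'|u'|]&=\Phi .
\end{aligned}\tag{18}$$

### A. Second moments

Let $v(F,F')=\gamma(FF')-\gamma(PF\,PF')$. This is $\gamma(\chi_0)$ for a block of two indices. By Theorem 1(b), monomials of weight at least three have mean $O(n^{-2})$. Hence (17) gives

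$$\mathbb E\,\nu_{\ell+1}(F)\nu_{\ell+1}(F')=\mathbb E\,\nu_\ell(LF)\nu_\ell(LF')+n^{-1}v(F,F')+O(\|F\|_m\|F'\|_mn^{-2}).\tag{19}$$

Iterating and using (12),

$$n\,\mathbb E\,\nu_\ell(F)\nu_\ell(F')=\sum_{t=0}^{\ell-1}v(L^tF,L^tF')+\operatorname{Cov}_\gamma(L^\ell F,L^\ell F')+O(\|F\|_m\|F'\|_m/n).\tag{20}$$

For odd $F,F'$, we have $L=P$ and the sum telescopes:

$$n\,\mathbb E\,\nu_\ell(F)\nu_\ell(F')=\gamma(FF')+O(\|F\|_m\|F'\|_m/n).\tag{21}$$

To prove (6), iterate (13) for $\nu_{\ell+k}(F')$ down to layer $\ell$. The $\varepsilon$ terms are uncorrelated with $\nu_\ell(F)$. The $r$ terms contribute $O(\bar\alpha^kn^{-2}+n^{-N})$ by Theorem 1(c). The remaining term $\nu_\ell(P^kF')$ is handled by (21) and Theorem 1(b).

The form $v$ vanishes on a pair of opposite parity, and $v(\psi_{ab},\psi_{ab})=\omega(1+\delta_{ab})$. Also, $\gamma(\sigma_{ab}^2)=1+2\delta_{ab}$. From (11), (19) and (21), we obtain for $\ell\ge1$ and odd $F$

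$$n\,\mathbb E[\Gamma_\ell\,\nu_\ell(F)]=\eta\lambda^2\gamma(\sigma\,PF)+O(\|F\|_m/n),\tag{22}$$

$$n\,\mathbb E(\Gamma_\ell)_{ab}^2=\omega(1+\delta_{ab})+\kappa(1+2\delta_{ab})+O(1/n).\tag{23}$$

### B. The bias

Let $\sum'$ denote summation over the pairs $b\le a$, with the diagonal pairs weighted by $1/2$. To first order, $R=I+\Gamma^\triangle$ and $\Sigma=I+\eta S$. Therefore

$$\theta\cdot K'F={\sum}'\Bigl(-\Gamma_{ab}\,y_b\partial_aPF+\frac{\eta\lambda^2}{\alpha^2}S_{ab}\,\partial_a\partial_bPF\Bigr).\tag{24}$$

Fix $c$, and let $F$ be one of the functions $P^k\sigma_{cc}$, $k\ge0$. For $b\le a$, the distribution $y_b\partial_aF$ is an odd function. For $k=0$, this is because $a=1$ forces $b=1$, and the factor $y_1$ removes the singular part. By (10), the norms of $F$ and of $y_b\partial_aF$ are $O(\alpha^k)$. Define

$$\beta_\ell(F)=n\,\mathbb E\nu_\ell(F)-n{\sum}'\mathbb E\bigl[(\Gamma_\ell)_{ab}\,\nu_\ell(y_b\partial_aF)\bigr].$$

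Parity gives $\beta_0(F)=0$.

The second-order expansion of $\hat S$ is $S-(\Gamma^\triangle)^TS-S\Gamma^\triangle$. Differentiating the identity $\sigma(My)=M\sigma(y)M^T$ shows that its quadratic part is $-\sum'\Gamma_{ab}\nu_\ell(y_b\partial_a\sigma)$. By Theorem 1(b),

$$n\,\mathbb E(\hat S_\ell)_{cc}=\beta_\ell(\sigma_{cc})+O(1/n).\tag{25}$$

Since $F$ is odd, $\gamma(K_\theta F)=0$ for all $\theta$. The weight-two part of $r_\ell(F)$ is thus $\theta_\ell\cdot\nu_\ell(K'F)$. Taking means in (13), and using (21) and (24),

$$n\,\mathbb E\nu_{\ell+1}(F)=\beta_\ell(PF)+\frac{\eta\lambda^2}{\alpha^2}{\sum}'\gamma(\sigma_{ab}\,\partial_a\partial_bPF)+O(\alpha^k/n).$$

Gaussian integration by parts gives

$$P(y_b\partial_aF)=y_b\partial_aPF+\lambda^2\alpha^{-2}\partial_a\partial_bPF.$$

We insert this in (22) at layer $\ell+1$ and subtract. Since $1-\lambda^2=\alpha^2$,

$$\beta_{\ell+1}(F)=\beta_\ell(PF)-\eta\lambda^2{\sum}'\gamma\bigl(\sigma_{ab}\,(y_b-\partial_b)\partial_aPF\bigr)+O(\alpha^k/n).$$

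A second integration by parts moves $y_b-\partial_b$ onto $\sigma_{ab}$ as $\partial_b$. For all $b\le a$, we have $\partial_b\sigma_{ab}=(1+\delta_{ab})\operatorname{sgn}(y_1)y_a$. Hence

$$\beta_{\ell+1}(F)=\beta_\ell(PF)-\eta\lambda^2\sum_{a=1}^pa\,\gamma\bigl(\operatorname{sgn}(y_1)\,y_a\,\partial_aPF\bigr)+O(\alpha^k/n).\tag{26}$$

We evaluate the last sum when $PF=P_\rho\sigma_{cc}$.

- If $c=1$, only $a=1$ contributes. It gives $2\rho\,\mathbb E|uu'|=\Delta_1(\rho)$.
- If $c\ge2$, then $P_\rho\sigma_{cc}=s_\rho(y_1)(\rho^2y_c^2+1-\rho^2)$, where $s_\rho=P_\rho\operatorname{sgn}$. The term $a=c$ equals $2cA_2(\rho)$. With $\xi=\rho/\sqrt{1-\rho^2}$, the term $a=1$ equals
$$\gamma(|y_1|s_\rho'(y_1))=\frac\xi\pi\int|y|e^{-(1+\xi^2)y^2/2}\,dy=A_1(\rho).$$
The total is $\Delta_c(\rho)$.

Iterating (26) and applying (25) proves (7).

On $\{|\theta_{\ell-1}|\le\delta\}$, the recursion gives $\mathbb E[\Gamma_\ell\mid\mathcal F_{\ell-1}]=\eta\lambda^2\hat S_{\ell-1}$. The complementary event contributes $O(n^{-N})$. By the Schur complement formula,

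$$\log R_{aa}^2=\Gamma_{aa}-\tfrac12\Gamma_{aa}^2-\sum_{b<a}\Gamma_{ab}^2+O(|\Gamma|^3).$$

The terms of order three and higher have mean $O(n^{-2})$ by Theorem 1(b). Combining (7) with (23) gives (8). ∎

## Appendix C: Proof of Theorems 3 and 4

### A. Activation levels

The variables $h_\ell$ and $(\hat S_\ell)_{11}/2$ are bounded and coincide on $\{\tau>\ell\}$, so their difference is negligible. The formula for the mean is then (7).

Up to a negligible error, $(\hat S_\ell)_{11}$ equals $\nu_\ell(\sigma_{11})$ plus monomials of weight at least two. The formula for the covariance follows from Theorem 1(c), (6) and (18). This proves Theorem 3.

### B. Mean and variance of $G$

In the original system (5), $G=\sum_{\ell=0}^d\log(1+(\Gamma_\ell)_{11})$. We first check that each summand has bounded moments. For $\ell=0$, it is $\log(\chi_n^2/n)$. For $\ell\ge1$, its argument is $|\alpha u+sg|^2/n$, where $|u|^2=n$, $0\le s\le\sqrt2$, and $g\in\mathbb R^n$ is standard Gaussian and independent of $(u,s)$.

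The upper tail is immediate. For the lower tail, the argument is at least $(\alpha+s\,u^Tg/n)^2$. The density of a centered Gaussian on $[-3\alpha/2,-\alpha/2]$ is bounded uniformly in its variance. Hence $\mathbb P(|\alpha+s\,u^Tg/n|\le t)\le Ct$ for $t\le\alpha/2$, which suffices.

By Theorem 1(a) and A-2, we may therefore replace $G$ by $\sum_{\ell=0}^d\log(\bar R_\ell)_{11}^2$ at a negligible cost. The term $\ell=0$ has mean $-1/n+O(n^{-2})$. Summing (8) over the other terms gives the formula for $\mathbb EG$.

Let $O_k=\sum_{s<k}P^s\sigma_{11}$. By (11),

$$H_k:=\sum_{s\le k}L^s\psi_{11}=\psi_{11}+\eta\lambda^2O_k,$$

and these functions have bounded norms. Expanding the logarithm and summing (14) over $\ell$ gives

$$G=M+Q+\text{negligible},\qquad M=\sum_{t=0}^d\varepsilon_t(H_{d-t}).$$

Here $Q$ has, at each layer, a bounded number of monomials of bounded size and of weight at least two. Up to a negligible error, $M$ differs from $\sum_\ell\nu_\ell(\psi_{11})$ by another sum of this kind. Taking $N$ large, Theorem 1(c) yields

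$$\operatorname{Var}Q=O(d/n^2),\qquad\operatorname{Cov}(M,Q)=O(d/n^2).\tag{27}$$

For $t\ge1$, the conditional variance of $\varepsilon_t(H_k)$ is $n^{-1}v(H_k,H_k)$ plus monomials of weight at least three and a negligible error. Thus

$$n\operatorname{Var}M=\gamma(H_d^2)+\sum_{k=0}^{d-1}v(H_k,H_k)+O(d/n)=2+2\omega d+\kappa\,I_d+O(d/n),$$

where $I_d=\gamma(O_d^2)+\sum_{k<d}v(O_k,O_k)$.

We have $I_0=0$ and $O_{d+1}=\sigma_{11}+PO_d$. By (18),

$$I_{d+1}-I_d=\gamma(O_{d+1}^2)-\gamma((PO_d)^2)=3+2\sum_{k=1}^d\Phi(\alpha^k).$$

Together with (27), this gives the formula for $\operatorname{Var}G$.

### C. Asymptotic normality

Reveal the rows one at a time, layer by layer. Then $M$ is a sum of $n(d+1)$ martingale differences, each with fourth moment $O(n^{-4})$. Their conditional variances add up to $\operatorname{Var}M$, with an error $O(dn^{-3/2})$ in $L^2$. Moreover, $\operatorname{Var}M$ is of order $d/n$.

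After normalization, the conditional variances therefore sum to one in probability, and the fourth moments sum to $O(1/(nd))$. These two conditions imply asymptotic normality by the martingale central limit theorem [16, Ch. 3]. By (27), $Q-\mathbb EQ$ does not affect the limit. ∎

## Appendix D: Proof of Theorem 5

On a bounded time interval, Theorem 1(a) allows us to replace $\Pi_\ell$ by $\bar R_\ell\cdots\bar R_0$.

### A. Removing the correlation between factors

Let $O=\sum_{s\ge0}P^s\sigma$ and $H=\psi+\eta\lambda^2O$, so that $LH=\eta\lambda^2O$. Set $E_\ell=\nu_\ell(LH)^\triangle$ if this matrix has norm at most $1/2$, and $E_\ell=0$ otherwise. The truncation is negligible. Define

$$\tilde\Pi_\ell=(I+E_\ell)\bar R_\ell\cdots\bar R_0,\qquad I+\xi_{\ell+1}=(I+E_{\ell+1})\bar R_{\ell+1}(I+E_\ell)^{-1}.$$

Then $\tilde\Pi_{\ell+1}=(I+\xi_{\ell+1})\tilde\Pi_\ell$. By Theorem 1(a), $\tilde\Pi_0\to I$ and $\max_{\ell\le nt}|E_\ell|\to0$ in probability. It thus suffices to study $\tilde\Pi$.

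The linear part of $\xi_{\ell+1}$ is $[\nu_{\ell+1}(H)-\nu_\ell(LH)]^\triangle$. By (13), it equals $[\varepsilon_{\ell+1}(H)+r_\ell(H)]^\triangle$. In the quadratic part, we apply (13) to the first factor of each mixed product $\nu_{\ell+1}(F)\nu_\ell(F')$. This gives

$$\xi_{\ell+1}=\varepsilon_{\ell+1}(H)^\triangle+Q_{\ell+1}+Q'_{\ell+1}+O_{L^2}(n^{-3/2}).\tag{28}$$

The entries of $Q_{\ell+1}$ are fixed linear combinations of products $\nu_s(F)\nu_s(F')$, with $s\in\{\ell,\ell+1\}$ and $F,F'$ in a fixed finite set. The term $Q'_{\ell+1}$ is a martingale difference with $L^2$ norm $O(1/n)$.

### B. Convergence

Let $\Xi^n(t)=\sum_{1\le\ell\le nt}\xi_\ell$. The last two terms of (28) contribute $O(n^{-1/2})$, locally uniformly in $t$, by Doob's inequality and the triangle inequality.

By (12) and (20), $n\mathbb EQ_\ell=\Lambda+O(\alpha^\ell+1/n)$ for a constant upper triangular matrix $\Lambda$. By Theorem 1(c), the entries of $\sum_{\ell\le nt}Q_\ell$ have variance $O(1/n)$. Hence this sum converges in probability to $\Lambda t$. The convergence is locally uniform, because $\|Q_\ell\|_{L^2}=O(1/n)$ gives Kolmogorov's tightness criterion for the interpolated sums.

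The conditional covariances of the entries of $\varepsilon_\ell(H)$ are $n^{-1}v(H_{ab},H_{ce})+O_{L^2}(n^{-3/2})$, and their fourth moments are $O(n^{-2})$. The functional martingale central limit theorem [17, Thm. 7.1.4] therefore gives

$$\Xi^n\Rightarrow\Xi,\qquad\Xi(t)=\mathcal M(t)^\triangle+\Lambda t,$$

where $\mathcal M$ is a Brownian motion on symmetric matrices with covariances $v(H_{ab},H_{ce})$.

We use the following case of [18, Thm. 5.4]. Suppose that $\Xi^n\Rightarrow\Xi$ and that $\Xi^n$ is a martingale plus a process of finite variation. Suppose also that, on each bounded interval, the expected quadratic variation of the former and the expected total variation of the latter are bounded in $n$. Then the solutions of $d\Pi^n=d\Xi^n\,\Pi^n(t-)$, $\Pi^n(0)=I$, converge in law to the solution of

$$d\Pi=d\Xi\,\Pi,\qquad\Pi(0)=I.\tag{29}$$

The hypotheses follow from (28). Thus $\Pi_{\lfloor nt\rfloor}$ converges to the solution of (29).

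### C. The coefficients

Replacing $e_b$ by $-e_b$, for some $b\ge2$, preserves the law of the model. It also conjugates $\Pi_\ell$ by the corresponding diagonal sign matrix. Hence $\mathbb E\Pi(t)=e^{\Lambda t}$ commutes with all these matrices, and $\Lambda$ is diagonal.

Since $PO=O-\sigma$ and $P$ is self-adjoint,

$$v(H_{ab},H_{ce})=\omega(\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc})+\kappa\Bigl[\gamma(\sigma_{ab}\sigma_{ce})+2\sum_{k\ge1}\gamma(\sigma_{ab}P^k\sigma_{ce})\Bigr].$$

By (18) and the independence of the coordinates,

$$\gamma(\sigma_{aa}P_\rho\sigma_{bb})=A_0+\varrho_{ab}A_1+2\delta_{ab}A_2,\qquad\gamma(\sigma_{ab}P_\rho\sigma_{ab})=\delta_{a1}A_1+A_2\quad(a<b).$$

All other pairs of entries on or above the diagonal give zero, because the integrand is odd in some $y_b$ with $b\ge2$. The diagonal of $\mathcal M$ therefore has covariance matrix $V$. Its entries above the diagonal are $\sqrt{\Omega_a}B_{ab}$, independent of each other and of the diagonal.

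By (29), $X_a=\log\Pi_{aa}^2$ is $\mathcal M_{aa}$ plus a linear drift. The variable $X_a(1)$ is the limit in law of $\sum_{\ell\le n}\log(\bar R_\ell)_{aa}^2$. These sums have bounded variance by Theorem 1(c), and their means converge to $\mu_a$ by (8). The drift is therefore $\mu_a$. Solving the triangular system (29) by variation of constants gives (9). ∎

## Appendix E: Proof of Corollaries 2 and 3

We have $|\partial_{e_2}z^d|^2/n=(\Pi_d)_{12}^2+(\Pi_d)_{22}^2$ and $\partial_{e_2}\log|z^d|=(\Pi_d)_{12}/(\Pi_d)_{11}$. Both convergence statements follow from Theorem 5. By (9),

$$\frac{\Pi_{12}(t)}{\Pi_{11}(t)}=\sqrt{\Omega_1}\int_0^te^{(X_2-X_1)(s)/2}\,dB_{12}(s).\tag{30}$$

Suppose that $\mathcal Y=\Pi_{12}(t)^2+\Pi_{22}(t)^2$ is log-Gaussian, and let $s^2$ be the variance of $\log\mathcal Y$. Since $\mathcal Y\ge e^{X_2(t)}$, comparing $\mathbb E\mathcal Y^{-k}$ as $k\to\infty$ gives $s^2\le V_{22}t$.

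Now fix $t_0\in(0,t)$. Apply Jensen's inequality conditionally on $X$ and on $B_{12}$ up to time $t_0$. For integers $k\ge1$,

$$\mathbb E\mathcal Y^k\ge\mathbb E\Pi_{12}(t)^{2k}\ge\mathbb Ee^{k(X_1(t)-X_1(t_0))}\;\bigl(\mathbb E\Pi_{12}(t_0)^2\bigr)^k.$$

Letting $k\to\infty$ and then $t_0\to0$ gives $s^2\ge V_{11}t$. This is impossible, since $V_{11}-V_{22}=6\kappa\bar A_1>0$. Corollary 2 follows.

The Brownian motion $(X_2-X_1)/2$ has drift $-(\Omega-\kappa\bar A_1)/2$ and variance $\varsigma^2=\Omega+\kappa\bar A_1/2$ per unit time. The drift is negative, because

$$\kappa\bar A_1\le\frac2\pi\,\frac{\lambda^4\alpha}{1-\alpha}=\frac2\pi\lambda^2(\alpha+\alpha^2)<\lambda^2(1+\alpha^2)=\omega\le\Omega .$$

Hence (30) converges almost surely as $t\to\infty$. Given $X$, its limit is centered Gaussian with variance $\Omega_1\int_0^\infty e^{X_2-X_1}ds$.

Dufresne's identity [19] states that, for a standard Brownian motion $B$ and $f>0$, the integral $\int_0^\infty e^{2B(s)-fs}ds$ has the law of $1/\chi_f^2$. After rescaling time, the conditional variance has the law of $\Omega_1/(\varsigma^2\chi_f^2)$, with $f=(\Omega-\kappa\bar A_1)/\varsigma^2$. This is the scaled Student law of Corollary 3. ∎
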